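\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\title{Generic Freeness of Local Cohomology in Mixed Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a smooth algebra over a finitely generated domain $A\supset\Z$, and let $I\subset R$ be any ideal. We show that generic freeness of $M=H^k_I(R)$ is governed by Hodge theory. If the generic fiber of $M$ is an essential extension of its lowest Hodge piece, then $M$ is generically free over $A$. The converse holds when the generic fiber has finite support, and in general the condition is equivalent to generic freeness over all intermediate bases. For the cone over a smooth projective variety, no nonzero local cohomology module above the height satisfies the condition. In that case we measure the failure: the integral cohomology of the $t$-th thickening shrinks $p$-adically like $\log_p t$, at rates equal to the slopes of crystalline Frobenius.
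\end{abstract}

\maketitle

\section{Introduction}

Answering a question of Koll\'ar, Smith \cite{Smith} proved that local cohomology with supports finite over a Noetherian domain $A$ is generically free over $A$ and commutes with base change. For arbitrary supports this fails on singular rings \cite{Singh,Katzman}. On smooth $A$-algebras it holds when $A\supset\Q$, by a theorem of Cid-Ruiz and Smirnov \cite{CRS}. That leaves out the bases used in reduction modulo $p$, where the statement is false even for polynomial rings: if $I$ is generated by the maximal minors of a $2\times 3$ matrix of variables, then $H^3_I(\Z[x_{ij}])$ is a nonzero $\Q$-vector space \cite{LSW}. This paper identifies the obstruction.

Throughout, $A$ is a domain that contains $\Z$ and is finitely generated over it, and $K\subset\C$ is its fraction field. A property holds \emph{generically} if it holds after inverting one nonzero element of $A$. We fix a domain $R$ that is smooth over $A$, an ideal $I\subset R$, and $M=H^k_I(R)$. For a closed point $s\in\Spec A$, put $R_s=R\otimes_A\kappa(s)$ and $M_s=H^k_I(R_s)$.

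The module $M_K=M\otimes_AK$ carries Saito's Hodge filtration, whose lowest piece $F_0M_K$ has a simple description \cite{MP}. Suppose $I\neq0$ and $k\geq1$; otherwise put $F_0M_K=M_K$. Let $\pi:Y\to\Spec R_K$ be a projective log resolution of $I$ that is an isomorphism away from $V(I)$, and let $E$ be the reduced preimage of $V(I)$. Then
\[
F_0M_K=R^{k-1}\pi_*\omega_E\otimes\omega_{R_K}^{-1}\ \subset\ M_K .
\]

\begin{Thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] Every nonzero $R_K$-submodule of $M_K$ meets $F_0M_K$ nontrivially.
\item[(b)] $M$ is generically free over $A$, and $M/N$ is generically flat over $A$ for each finitely generated $R$-submodule $N\subset M$.
\item[(c)] $M_h$ is generically free over $B$ whenever $0\neq h\in R$ and $B$ is a finitely generated $A$-subalgebra of $R_h$ over which $R_h$ is smooth.
\item[(d)] For each associated prime $P$ of $M_K$, there is a dense set of closed points $s$ such that the socle of $M_s$ at the minimal primes of $(P\cap R)R_s$ has the same dimension as the socle of $M_K$ at $P$.
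\end{enumerate}
If $M_K$ has finite support, they are also equivalent to:
\begin{enumerate}
\item[(e)] $M$ is generically free over $A$.
\end{enumerate}
\end{Thm}

The second half of (b) is what descent arguments use: it says that $N$ still injects into local cohomology after reduction modulo $p$. Condition (a) is a condition on weights. It holds exactly when, near the generic point of each associated prime $P$, the $P$-torsion of $M_K$ is pure of weight $\dim R_K+\operatorname{ht}P$ (Lemma \ref{weight}). The proof also shows that there is no intermediate behavior. On a dense open subset of $\Spec A$, the equality in (d) holds either at every closed point or at none.

\begin{Rmk}
When (a) fails only at associated primes of positive dimension, Theorem \ref{main} shows that (b) and (c) fail. In that case we do not determine whether the weaker property (e) holds.
\end{Rmk}

Here are the two extreme cases.

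\begin{Cor}\label{cones}
\begin{enumerate}
\item If $k$ is the height of $IR_K$, then $H^k_I(R)$ is generically free over $A$.
\item Let $I\subset R=A[x_0,\dots,x_r]$ define a smooth subscheme $X\subset\PP^r_A$ with geometrically connected fibers of dimension $d$, and let $1\leq i<d$. Then $H^{r-i}_I(R)$ is generically free if and only if it is generically zero. This happens if and only if $X_\C$ has no primitive cohomology in degree $i$.
\end{enumerate}
\end{Cor}

So the determinantal example is typical. Our second theorem describes the failure in (2), one prime at a time. Let $W$ be the ring of Witt vectors of a perfect field $\mathbb F$ of odd characteristic $p$. Let $X\subsetneq\PP^r_W$ be a smooth closed subscheme with geometrically connected fibers of dimension $d$, let $\mathcal I$ be its ideal sheaf, and put $X_t=V(\mathcal I^t)$. Fix $1\leq i<d$. For $t\gg0$, the vector space $H=H^i(X_t,\OO_{X_t})[1/p]$ does not depend on $t$ \cite{Hart,BBLSZ2}. The images $\Lambda_t\subset H$ of the modules $H^i(X_t,\OO_{X_t})$ form a decreasing chain of lattices.

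\begin{Thm}\label{slopes}
Let $\lambda_1\leq\dots\leq\lambda_\mu$ be the slopes of Frobenius on the primitive part of $H^i_{\rm crys}(X_{\mathbb F}/W)[1/p]$. Let $p^{a_1(t)},\dots,p^{a_\mu(t)}$ be the elementary divisors of $\Lambda_t$ relative to any fixed lattice in $H$, with $a_1(t)\leq\dots\leq a_\mu(t)$. Then
\[
\lim_{t\to\infty}\frac{a_j(t)}{\log_pt}=\lambda_j\qquad\text{for every } j.
\]
Moreover, if $I\subset W[x_0,\dots,x_r]$ defines $X$ and exactly $u$ slopes are zero, then
\[
H^{r-i}_I(W[x_0,\dots,x_r])_{-r-1}\big/\text{torsion}\ \cong\ W^{u}\oplus W[1/p]^{\mu-u}.
\]
\end{Thm}

Generic freeness for finite supports goes back to Hochster and Roberts \cite{HR}. For arbitrary supports over $\Z$, the closest earlier result is the theorem of Bhatt, Blickle, Lyubeznik, Singh and Zhang that $M$ is generically torsion-free \cite{BBLSZ1}. Section 3 combines their argument with that of \cite{CRS}. Our bound on socles uses the method of Huneke and Sharp \cite{HS}. For cones and isolated singularities, the socle dimensions on individual fibers were computed in \cite{Ogus,HaSp,GS,BB}, and Srinivas and Takagi \cite{ST} related nilpotence of Frobenius to the Hodge filtration. For thickenings, generic flatness over bases containing $\Q$ is proved in \cite{BCS}. Ogus \cite{OgusInf} showed that infinitesimal cohomology, which is a limit over all thickenings, sees only the slope zero part of crystalline cohomology. Theorem \ref{slopes} recovers the other slopes from the finite stages. Its proof is modeled on Dwork's use of Frobenius to pass between tubes of different radii.

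\section{Reduction to a Statement about Socles}

In this section we deduce Theorem \ref{main} from two statements, which are proved in Sections 3 and 4.

We invert finitely many elements of $A$ without comment. In particular, $A$ is smooth over $\Z$. By Grothendieck's generic freeness, any finite list of finitely generated modules over finitely generated $A$-algebras may be assumed $A$-free. Likewise, any finite list of kernels, images and higher direct images of coherent sheaves under projective maps may be assumed to commute with base change.

Let $n$ be the relative dimension of $R$, and let $\omega=\Omega^n_{R/A}$. We may assume that $I\neq0$ and $k\geq1$, since otherwise $M$ is $0$ or $R$. Spread out $\pi$, $Y$ and $E$ over $A$, so that $E$ has relative simple normal crossings. Because $R\pi_*\omega_Y=\omega$ and $Y\setminus E=\Spec R\setminus V(I)$, we have
\begin{equation}\label{res}
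H^k_I(\omega)=R^{k-1}\pi_*\big(\omega_Y(*E)/\omega_Y\big),
\end{equation}
and the same holds on every fiber. The subsheaf $\omega_E=\omega_Y(E)/\omega_Y$ gives a map
\[
L:=R^{k-1}\pi_*\omega_E\otimes\omega^{-1}\longrightarrow M .
\]
It is injective over $K$, with image $F_0M_K$. Since $L$ is $A$-free, it is injective.

The module $M_K$ is holonomic. It has finitely many associated primes, with finite-dimensional socles \cite{Lyu}. We use the same letter for such a prime $P$ and for its contraction to $R$. Let $\mu_P$ and $\nu_P$ be the dimensions of the socles of $M_P$ and $L_P$. Then $\nu_P\leq\mu_P$, and \emph{condition (a) says that $\nu_P=\mu_P$ for all $P$}.

\begin{Thm}\label{socle}
Let $P$ be an associated prime of $M_K$. Generically on $A$, the following hold for every closed point $s$ and every minimal prime $\eta$ of $PR_s$.
\begin{enumerate}
\item The socle of $(M_s)_\eta$ has dimension at most $\nu_P$.
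\item If $\nu_P=\mu_P$, then $(0:_LP)\otimes_A\kappa(s)\to M_s$ is injective at $\eta$.
\end{enumerate}
\end{Thm}

\begin{Prop}\label{flat}
Let $G$ be obtained from some $H^j_I(R)$ by finitely many operations of the form
\[
G\mapsto G_h,\qquad G\mapsto\Gamma_{\mathfrak a}G,\qquad G\mapsto G/\Gamma_{\mathfrak a}G,\qquad G\mapsto\operatorname{coker}(G\to G_h).
\]
Then $G$ is generically flat over $A$, and its formation generically commutes with base change.
\end{Prop}

In particular, we may identify $M_s$ with $M\otimes_A\kappa(s)$.

Fix an associated prime $P$, of height $c$. Choose $h\notin P$ such that $R_h$ has \'etale coordinates $x_1,\dots,x_n$ over $A$ with $PR_h=(x_1,\dots,x_c)$. Put
\[
G_P=\Gamma_P(M_h),\qquad V=(0:_{G_P}P),\qquad V_0=(0:_LP)_h\subset V .
\]
The divided power operators $\partial^{[\beta]}$, for $\beta\in\mathbb N^c$, act on $G_P$. For $v\in V$ they satisfy $x_j\partial^{[\beta]}v=-\partial^{[\beta-e_j]}v$, where the right side is zero if $\beta_j=0$. Induction on $t$ then gives Kashiwara's decomposition into copies of the $A$-module $V$:
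\begin{equation}\label{kash}
(0:_{G_P}P^t)=\bigoplus_{|\beta|<t}\partial^{[\beta]}V .
\end{equation}
So $V$ is $A$-flat, and $V\otimes\kappa(s)$ is the annihilator of $P$ in $G_P\otimes\kappa(s)$. A holonomic module is coherent on a dense open set. Replacing $h$ by a multiple outside $P$, we may therefore assume that $V_K$ is free of rank $\mu_P$ over $(R_h/P)_K$, and that $V_0$ is free of rank $\nu_P$ over $R_h/P$. If $\nu_P=\mu_P$, we may also assume $(V_0)_K=V_K$.

\begin{Lem}\label{fg}
If $\nu_P=\mu_P$, then $V=V_0$ generically on $A$.
\end{Lem}

\begin{proof}
For a closed point $s$, the module $V_0\otimes\kappa(s)$ is free over the reduced ring $(R_h/P)_s$. Theorem \ref{socle}(2) thus shows that it injects into $V\otimes\kappa(s)$. Let $\mathfrak q$ be any prime of $A$. In an $A$-basis of $V_0$, the coordinates of an element in the kernel of $V_0/\mathfrak qV_0\to V/\mathfrak qV$ vanish at all closed points of $A/\mathfrak q$. So they are zero. As $V$ is flat, this means that $\Tor_1^A(V/V_0,A/\mathfrak q)=0$ for all $\mathfrak q$. Hence $V/V_0$ is flat. It is also torsion, so it vanishes.
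\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a). Lemma \ref{fg} and (\ref{kash}) give (d) at all closed points of a dense open set.

To prove (b), order the associated primes $P_1,\dots,P_m$ by nonincreasing height. Put
\[
M^{(0)}=M,\qquad G_j=\Gamma_{P_j}M^{(j-1)},\qquad M^{(j)}=M^{(j-1)}/G_j .
\]
The module $M^{(m)}$ is flat and vanishes over $K$, so it is zero. Thus $M$ has a finite filtration with factors $G_j$.

Fix $j$, write $G=G_j$ and $P=P_j$, and take the element $h$ above in $P_1\cdots P_{j-1}$. Then $G_h=G_P$, which is $A$-free by Lemma \ref{fg} and (\ref{kash}). The map $G\to G_h$ is injective over $K$, because $P$ is the only associated prime of $G_K$. By Proposition \ref{flat} it is injective with flat cokernel. So $G$ is a countably generated pure submodule of a free $A$-module, and is therefore projective \cite{RG}. Hence $M$ is projective. A projective module over a Noetherian domain is finitely generated or free \cite{Bass}, so $M$ is generically free.

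If $N\subset M$ is finitely generated, then $M/N$ has a finite filtration with factors $G/Q$, where $G=G_j$ and $Q$ is finitely generated. Choose $t$ with $Q\subset T=(0:_{G_h}P^t)$. The module $G_h/T$ is free by (\ref{kash}). The module $T/Q_h$ is finitely generated over $R_h$, by Lemma \ref{fg}. The module $Q_h/Q$ has an exhaustive filtration with all factors $Q/hQ$. So $G_h/Q$ is generically free. Then $G/Q$ is generically flat, being the kernel of the surjection $G_h/Q\to G_h/G$. This proves (b).

For $B$ as in (c), the ring $R_h\otimes_B\operatorname{Frac}B$ is a localization of $R_K$. The lowest Hodge piece of $M$ over it is the localization of $L$, as one sees by restricting $\pi$. So (a) holds over $B$ as well, and (c) follows from (b) over $B$. Of course (b) also implies (e).

Now suppose that $\nu_P<\mu_P$ for some $P$. Then (d) fails by Theorem \ref{socle}(1). Choose a finitely generated $N\subset(0:_MP)$ of rank $\mu_P$ over $R/P$. By the same theorem, $N\otimes\kappa(s)\to M_s$ is not injective at any closed point of a dense open set. So $M/N$ is not generically flat, and (b) fails.

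If $P$ is a maximal ideal of $R_K$, then $N$ is generically finite over $A$. Were $M$ generically free, $N$ would lie in a free summand of finite rank, and $M/N$ would be generically free. So (e) fails. For arbitrary $P$, take $B=A[x_{c+1},\dots,x_n]\subset R_h$. Then $P$ becomes maximal in the generic fiber over $B$, and the argument just given shows that (c) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cones}]
In (1), each associated prime $P$ is a minimal prime of $IR_K$ of height $k$. Both socles in (d) are then one-dimensional.

In (2), the module $M_K$ is supported at the vertex. Its socle dimension $\mu$ is the dimension of the primitive cohomology in degree $i$ \cite{Ogus,GS}. The socle dimension of $M_s$ is the dimension of the Frobenius-stable part of $H^i(X_s,\OO)$ \cite{HaSp}, so it is generically at most $h^{0,i}$. The primitive cohomology contains $H^{i,0}\oplus H^{0,i}$, so $h^{0,i}\leq\mu/2$. If $\mu>0$, then (d) fails, and so does (e). If $\mu=0$, then $M$ is generically flat and torsion, hence generically zero.
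\end{proof}

\section{Generic Flatness}

We recall a construction from the theory of $F$-modules. Let $S$ be smooth over a finite field, with Frobenius $F$. Given an $S$-module $N$ and a linear map $\gamma:N\to F^*N$, put
\[
N^\infty=\varinjlim\,(N\to F^*N\to F^{2*}N\to\cdots).
\]
This functor is exact, since $F$ is flat. The module $N^\infty$ is a module over the full ring of differential operators of $S$. If $N$ is finitely generated, then its image generates $N^\infty$ over that ring \cite{ABL}.

Let $\mathcal D$ be the full ring of differential operators of the smooth $\Z$-algebra $R$. Then $\mathcal D/p\mathcal D$ is the corresponding ring for $R/pR$. By a \emph{rooted module} we mean an $R$-linear map $N\to G$, with $N$ finitely generated and $G$ a $\mathcal D$-module, with the following properties and data:
\begin{enumerate}
\item $G$ is $A$-flat, and $G\otimes\Q$ is finitely generated over $D_{R/A}\otimes\Q$;
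\item for each prime $p$, there are given a map $\gamma$ on $N/pN$ and a $\mathcal D$-linear isomorphism $(N/pN)^\infty\cong G/pG$ extending $N/pN\to G/pG$.
\end{enumerate}
A morphism is a commutative square that respects these structures.

For $f\in R$, the map $R\to R_f$ sending $1$ to $1/f$ is generically a rooted module, with $\gamma=f^{p-1}$. For finite generation in (1), spread out a Bernstein--Sato equation for $f$. Its polynomial has rational coefficients \cite{Kash}, so its nonzero values at integers are units in $A\otimes\Q$. Multiplication by $h$ on $R$ makes $R_f\to R_{fh}$ a morphism.

\begin{Lem}\label{rooted}
The kernel and cokernel of a morphism of rooted modules are generically rooted modules.
\end{Lem}

\begin{proof}
Let the morphism consist of $v:N\to N'$ and $w:G\to G'$, and write $v_p,w_p$ for their reductions modulo $p$. We may assume that $N$, $N'$, $\ker v$ and $\operatorname{coker}v$ are $A$-free. By exactness,
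\[
\ker w_p=\big((\ker v)/p\big)^\infty,\qquad \operatorname{coker}w_p=\big((\operatorname{coker}v)/p\big)^\infty
\]
for every $p$. The snake lemma gives an exact sequence
\[
0\to(\ker w)/p\to\ker w_p\to(\operatorname{coker}w)[p]\to0 .
\]
The image of the first map is a $\mathcal D$-submodule containing the image of $\ker v$, so it is everything. Hence $\ker w$ and $\operatorname{coker}w$ are $\Z$-torsion-free and satisfy (2).

Let $G''$ be either of these modules. Then $G''\otimes\Q$ is finitely generated over the Noetherian ring $D_{R/A}\otimes\Q$. Applying generic freeness to its graded module for a good filtration, we may assume that it is free over $A\otimes\Q$.

The Frobenius of $R/pR$ is the base change of the Frobenius of $A/pA$ followed by the relative Frobenius, which is flat. So $F^*$ preserves flatness over $A/pA$, and $G''/pG''$ is flat over $A/pA$ for every $p$.

It follows that $\Tor_j^A(G'',\kappa(\mathfrak q))=0$ for all $j>0$ and all primes $\mathfrak q$. Suppose that $G''$ is not flat. Since $A$ has finite global dimension, there is a largest $j>0$ for which $\Tor^A_j(G'',-)$ is nonzero, and then $\Tor_j^A(G'',A/\mathfrak q)\neq0$ for some $\mathfrak q$. By maximality of $j$, this module embeds in $\Tor_j^A(G'',\kappa(\mathfrak q))=0$, a contradiction.
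\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
The \v Cech complex on generators of $I$ is generically a complex of rooted modules. By Lemma \ref{rooted}, its cohomology modules are generically rooted. If $G$ is built from modules $R_f$ by finite sums, kernels and cokernels, then the same steps applied to the $R_{fh}$ build $G_h$, and $G\to G_h$ is a morphism. Also $\Gamma_{\mathfrak a}G=\ker(G\to\bigoplus G_{h_j})$ for generators $h_j$ of $\mathfrak a$. So all the modules in question are generically rooted, and hence generically flat. Every map used has flat source, target and cokernel, so its kernel and cokernel commute with base change.
\end{proof}

\section{The Cartier Operator and the Proof of the Main Theorem}

It remains to prove Theorem \ref{socle}. Twisting by $\omega$ does not affect that statement, so in this section we write $M=H^k_I(\omega)$ and $L=R^{k-1}\pi_*\omega_E$.

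\subsection{Weights}
Let $E_j$ be the components of $E$, and let $E(l)$ be the disjoint union of their $l$-fold intersections. Filter $\omega_E$ by
\[
W_l\,\omega_E=\sum_{|J|\leq l}\omega_Y\Big(\sum_{j\in J}E_j\Big)\Big/\omega_Y .
\]
Residues identify $W_l/W_{l-1}$ with $\omega_{E(l)}$ for $l\geq1$. Let $L_l\subset L$ be the image of $R^{k-1}\pi_*W_l\,\omega_E$. Then $L_l/L_{l-1}$ is a subquotient of $R^{k-1}\pi_*\omega_{E(l)}$.

We use the following facts about mixed Hodge modules over $\C$ \cite{Saito}. We index the Hodge filtration so that $\omega$, which has weight $n$, has $F_{-1}=0$ and $F_0=\omega$.
\begin{itemize}
\item Morphisms are strict for $F$ and $W$.
\item The module $\mathcal N=\omega_Y(*E)/\omega_Y$ underlies a mixed Hodge module with $F_{-1}\mathcal N=0$ and $F_0W_{n+l}\mathcal N=W_l\,\omega_E$.
\item For a mixed Hodge module $\mathcal N'$ on $Y$ with $F_{-1}\mathcal N'=0$, the direct image $\mathcal H^j\pi_+\mathcal N'$ has $F_{-1}=0$ and $F_0=R^j\pi_*F_0\mathcal N'$. Its submodule $W_{w+j}$ is the image of $\mathcal H^j\pi_+W_w\mathcal N'$.
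\end{itemize}
Together with (\ref{res}), they give
\begin{equation}\label{Ll}
(L_l)_\C=F_0M_\C\cap W_{n+l+k-1}M_\C .
\end{equation}

\begin{Lem}\label{weight}
Let $P$ be an associated prime of height $c$. Then $\nu_P=\mu_P$ if and only if $\Gamma_PM_\C$ is pure of weight $n+c$ near the generic points of $V(P)_\C$.
\end{Lem}

\begin{proof}
Near those points, the mixed Hodge submodule $\Gamma_PM_\C$ is the direct image of a variation of mixed Hodge structure $\mathbb V$ on $V(P)_\C$. Up to a line bundle, the vector bundle of $\mathbb V$ is the socle, which has rank $\mu_P$. Since $F_{-1}=0$, there is an integer $a$ with $F^{a+1}\mathbb V=0$ such that $F_0\Gamma_PM_\C$ corresponds to $F^a\mathbb V$. This subbundle has rank $\nu_P$.

The integer $a$ depends only on $n$, $c$ and our indexing. We read it off from $H^c_P(\omega)$. That module is pure of weight $n+c$, its socle has rank one, and its lowest piece $F_0$ is nonzero. So weight $2a$ for the variation corresponds to weight $n+c$ for the module.

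Now $\nu_P=\mu_P$ means that every Hodge type of $\mathbb V$ has the form $(a,b)$. By Hodge symmetry on each weight-graded piece, this forces $b=a$, so $\mathbb V$ is pure of weight $2a$. Conversely, if $\mathbb V$ is pure of weight $2a$ and $F^{a+1}\mathbb V=0$, then symmetry leaves only the type $(a,a)$.
\end{proof}

\subsection{Reduction modulo $p$}
A \emph{Cartier module} over $S=R_s$ is an $S$-module $N$ with a linear map $C:F_*N\to N$. By duality, $C$ is equivalent to a map
\[
N\longrightarrow F^!N=\Hom_S(F_*S,N)\cong F^*N\otimes\omega^{1-p}.
\]
Up to the twist by $\omega$, this is a map $\gamma$ as in Section 3, and we again write $N^\infty$ for the direct limit of its iterates. The kernel of $N\to N^\infty$ consists of the \emph{nilpotent} elements, meaning those $x$ with $C^e(Sx)=0$ for some $e$. We call $N$ \emph{unit} if $N\to F^!N$ is bijective. The Cartier operator makes $\omega_S$ unit, and hence also $M_s$.

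\begin{Lem}\label{root}
The map $L_s\to M_s$ induces an isomorphism $L_s^\infty\cong M_s$.
\end{Lem}

\begin{proof}
The Cartier operator of $Y_s$ preserves each sheaf $\omega_{Y_s}(mE_s)$ with $m\geq0$. Under (\ref{res}) it induces the Cartier operator of $M_s$, since both come from $Y_s\setminus E_s$. Its $e$-th iterate maps $\omega_{Y_s}(mE_s)$ into $\omega_{Y_s}(E_s)$ once $p^e\geq m$. So every element of every higher direct image of $\omega_{Y_s}(*E_s)/\omega_{Y_s}(E_s)$ is nilpotent. The lemma follows from the long exact sequence and the exactness of $N\mapsto N^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{socle}]
(1) Localize at $\eta$, and call the resulting regular local ring $(S,\mathfrak m)$. Generically on $A$, we have $\mathfrak m=PS$, and the socle of $L_s$ has dimension $\nu_P$. By flatness of Frobenius,
\[
\Hom_S(S/\mathfrak m^{[p^e]},F^{e*}L_s)\cong F^{e*}\Hom_S(S/\mathfrak m,L_s)\cong(S/\mathfrak m^{[p^e]})^{\nu_P}.
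\]
Since $S/\mathfrak m^{[p^e]}$ is Gorenstein, the socle of $F^{e*}L_s$ has dimension $\nu_P$ for every $e$. Socles commute with direct limits, so Lemma \ref{root} gives the bound.

(2) Let $c=\operatorname{ht}P$ and $l=c-k+1$. Note that $l\geq1$, because $M_P\neq0$. Put $V_0=(0:_LP)$. By Lemma \ref{weight} and (\ref{Ll}), after localizing at $P$ we have $V_0\subset L_l$ and $V_0\cap L_{l-1}=0$. We are free to invert an element of $R\setminus P$, since generically it lies in no $\eta$. So we may assume that we have an injection
\begin{equation}\label{inj}
V_0\hookrightarrow L_l/L_{l-1},
\end{equation}
and that it remains injective on all fibers.

We next compute $U=R^{k-1}\pi_*\omega_{E(l)}$ near $P$. Let $T$ be a component of $E(l)_K$. It has dimension $(n-c)+(k-1)$. There are three cases.
\begin{itemize}
\item If $\pi(T)$ does not contain $V(P)$, then $T$ contributes nothing near $P$.
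\item If $\pi(T)$ strictly contains $V(P)$, then the general fiber of $T\to\pi(T)$ has dimension less than $k-1$. So $R^{k-1}\pi_*\omega_T$ is a torsion sheaf on $\pi(T)$. It is torsion-free by Koll\'ar's theorem \cite{Kol}, hence zero.
\item If $\pi(T)=V(P)$, we may assume that $T\to V(P)$ is smooth of relative dimension $k-1$. Let $T\to Z\to V(P)$ be the Stein factorization, so that $Z$ is finite \'etale over $V(P)$. The trace map identifies $R^{k-1}\pi_*\omega_T$ with $\omega_Z$.
\end{itemize}

These descriptions spread out over $A$. On a closed fiber, the Cartier operator preserves $W_l\,\omega_E$ and commutes with residues and traces. Hence $(U_s)_\eta$ is a finite-dimensional unit Cartier module over the field $\kappa(\eta)$, and the localization of $(L_l/L_{l-1})_s$ at $\eta$ is a Cartier subquotient of it.

Over this field, $F^!$ is exact and preserves dimension. For a Cartier submodule $N$ of a finite-dimensional unit module, the map $N\to F^!N$ is injective, hence bijective. So subquotients of such a module are unit, and they have no nonzero nilpotent elements.

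Finally, let $x$ be an element of $(V_0)_s$, localized at $\eta$, that maps to zero in $M_s$. By Lemma \ref{root}, $x$ is nilpotent in $L_s$. Its image under (\ref{inj}) is then nilpotent, hence zero. So $x=0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Thickenings and the Slopes of Frobenius}

We now use the notation of Theorem \ref{slopes}, with $\PP=\PP^r_W$ and $c=r-d$. Let $\varphi$ be the lift of Frobenius to $\PP$ given by the Witt vector Frobenius and $x_j\mapsto x_j^p$. Whenever $\varphi$ is involved, we regard coherent sheaves as $p$-adically completed sheaves on the special fiber. This does not change their cohomology.

\subsection{Divided power thickenings}
Let $D$ be the divided power envelope of $\mathcal I$ in $\OO_\PP$, with divided power ideal $J$, and put $Q_T=D/J^{[T]}$. Concretely, $Q_T$ is the subalgebra of $\OO_{X_T}[1/p]$ generated by the elements $f^m/m!$ with $f\in\mathcal I$. It is coherent and $W$-flat. The kernel of $Q_{T+1}\to Q_T$ is the dual of $\operatorname{Sym}^T\mathcal N$, where $\mathcal N$ is the normal bundle of $X$.

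\begin{Lem}\label{stable}
There are integers $T_0>r+1$ and $b$ such that the following hold for $T\geq T_0$ and $0\leq a\leq r$.
\begin{enumerate}
\item The map $H^i(Q_T(-a))\to H^i(Q_{T_0}(-a))$ is bijective.
\item The torsion of $H^i(Q_T(-a))$ and of $H^{i+1}(Q_T(-a))$ is killed by $p^b$.
\item If $a>0$, then $H^i(Q_T(-a))$ is torsion.
\end{enumerate}
\end{Lem}

\begin{proof}
The bundle $\mathcal N$ is a quotient of $\OO_X(1)^{r+1}$, so it is ample. By Serre duality, for $T\gg0$ the bundle $(\operatorname{Sym}^T\mathcal N)^\vee(-a)$ has cohomology on $X_{\mathbb F}$ only in degree $d$. Its cohomology on $X$ is then a free $W$-module in degree $d$.

So the transition maps on $H^j(Q_T(-a))$ are eventually bijective for $j<d-1$. For $j=d-1$ they are injective with torsion-free cokernel, hence bijective once the rank stops dropping. From then on, the transition maps on $H^d$ have free kernel, so they are injective on torsion. This proves (1) and (2).

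Part (3) is Kodaira vanishing for thickenings in characteristic zero \cite[Theorem 1.4]{BBLSZ2}: we have $H^j(\OO_{X_T}(-a))[1/p]=0$ for all $j<d$, $a\geq1$ and $T\geq1$.
\end{proof}

Write $\widetilde\Lambda=H^i(Q_T)$ for $T\geq T_0$. Then $H=\widetilde\Lambda[1/p]$. Let $\Lambda\subset H$ be the image of $\widetilde\Lambda$. It contains $\Lambda_t$ for all $t\geq T_0$.

For $f\in\mathcal I$ we have $\varphi^*f\equiv f^p$ modulo $p$, so $\varphi^*f\in pQ_{T'}$ for every $T'$. As $p$ is odd, $p^m/m!$ has valuation at least $m/2$. Hence $\varphi^*$ induces ring maps
\begin{equation}\label{phi}
Q_T\longrightarrow Q_{T'}/p^N\qquad\text{for all } T\geq2N \text{ and all } T'.
\end{equation}
Take cohomology and pass to the limit over $N$. We obtain a semilinear operator $\Phi$ on $\widetilde\Lambda$, and hence on $\Lambda$ and $H$. Its iterate $\Phi^e$ is induced by $\varphi^e$ in the same way.

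\begin{Lem}\label{crys}
The pair $(H,\Phi)$ is isomorphic to the primitive part of $H^i_{\rm crys}(X_{\mathbb F}/W)[1/p]$ with its Frobenius.
\end{Lem}

\begin{proof}
Crystalline cohomology is computed by the $p$-adic completion of $D\otimes\Omega^\bullet_\PP$, with Frobenius induced by $\varphi^*$. For $T\geq T_0$ it is also computed by the quotient complex $Q_{T-\bullet}\otimes\Omega^\bullet_\PP$, which is quasi-isomorphic to $\Omega_X^\bullet$ \cite[\S7]{BO}. Projection to the term of degree zero gives a map $\rho:H^i_{\rm crys}\to\widetilde\Lambda$ that intertwines Frobenius with $\Phi$.

The rest of the argument takes place in characteristic zero, and is essentially in \cite{Ogus}. Invert $p$, and let $X^\circ$ be the punctured cone over $X$. By the Poincar\'e lemma, the de Rham cohomology of $X^\circ$ is computed by the degree zero part of the truncated de Rham complex of $\mathbb A^{r+1}\setminus0$ along $X^\circ$. The $j$-th term of that complex is a sum of copies of $\OO_{X_{T-j}}(-j)$. For $j\geq1$ these terms have no cohomology below degree $d$, by Kodaira vanishing for thickenings. So projection to the term $j=0$ gives $H^i_{\rm dR}(X^\circ)\cong H$, and $\rho$ becomes the pullback $H^i_{\rm dR}(X)\to H^i_{\rm dR}(X^\circ)$.

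By the Gysin sequence and hard Lefschetz, this pullback is surjective with kernel $c_1(\OO(1))\cdot H^{i-2}_{\rm dR}(X)$. The primitive part is a Frobenius-stable complement to that kernel.
\end{proof}

In particular $\Phi$ is bijective on $H$. Choose an integer $\ell\geq1$ with $p^\ell\Lambda\subset\Phi\Lambda$. Then $p^{\ell e}\Lambda\subset\Phi^e\Lambda$ for all $e$.

\subsection{Ordinary thickenings}
The next statement compares the two chains of lattices.

\begin{Prop}\label{sandwich}
Let $t\geq T_0$ and $e\geq1$.
\begin{enumerate}
\item If $t\leq p^e$, then $\Phi^e\Lambda\subset\Lambda_t$.
\item If $t\geq c\,\ell\,e\,p^{e+1}$, then $p^{2b}\Lambda_t\subset\Phi^e\Lambda$.
\end{enumerate}
\end{Prop}

\begin{proof}
Put $q=p^e$.

(1) For $f\in\mathcal I$ we have $\varphi^{e*}f\equiv f^q$ modulo $p$, so $\varphi^{e*}f\in p\,\OO_{X_t}$. By the estimate used for (\ref{phi}), the map $\varphi^{e*}:Q_T\to Q_{T_0}/p^N$ factors through $\OO_{X_t}/p^N$, compatibly in $N$. In the limit, $\Phi^e$ factors through $H^i(X_t,\OO_{X_t})$.

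(2) Put $N=\ell e$, take $T\geq\max(T_0,2N)$, and let $\mathcal A=\OO_\PP\otimes_{\varphi^e}Q_T$. For $f\in\mathcal I$ we have $f^p\in pQ_T$ and $f^{pq}\equiv\varphi^{e*}(f^p)$ modulo $p$. So $f^{pq}\in p\mathcal A$. Locally $\mathcal I$ has $c$ generators, so $\mathcal I^{cpq}\mathcal A\subset p\mathcal A$. Since $t\geq cpqN$, we get $\mathcal I^t\mathcal A\subset p^N\mathcal A$. The natural map $\OO_{X_t}\to Q_{T_0}/p^N$ therefore factors as
\[
\OO_{X_t}\longrightarrow\mathcal A/p^N\longrightarrow Q_{T_0}/p^N,
\]
where the second map sends $g\otimes y$ to $g\,\varphi^{e*}(y)$.

The monomials with all exponents less than $q$ and degree divisible by $q$ split $\varphi^e_*\OO_\PP$. They give one copy of $\OO_\PP$, generated by $1$, and copies of $\OO_\PP(-a)$ with $1\leq a\leq r$. By the projection formula,
\[
H^i(\mathcal A/p^N)=H^i(Q_T/p^N)\ \oplus\ \bigoplus_{a=1}^rH^i(Q_T(-a)/p^N)^{m_a}
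\]
for some multiplicities $m_a$. On the first summand, the map to $H^i(Q_{T_0}/p^N)$ is $\varphi^{e*}$. Now apply Lemma \ref{stable} to the exact sequences
\[
0\to H^i(Q_T(-a))/p^N\to H^i(Q_T(-a)/p^N)\to H^{i+1}(Q_T(-a))[p^N]\to0 .
\]
It shows that $p^{2b}$ kills the summands with $a>0$, and that $p^{2b}$ times any element of the first summand lifts to $\widetilde\Lambda$.

So for each $x\in H^i(X_t,\OO_{X_t})$ there is $y\in\widetilde\Lambda$ such that $p^{2b}x$ and $\Phi^ey$ have the same image in $H^i(Q_{T_0}/p^N)$. The kernel of $\widetilde\Lambda\to H^i(Q_{T_0}/p^N)$ is $p^N\widetilde\Lambda$. Therefore
\[
p^{2b}\Lambda_t\subset\Phi^e\Lambda+p^{\ell e}\Lambda=\Phi^e\Lambda. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{slopes}]
Changing the fixed lattice changes each $a_j(t)$ by a bounded amount, so we use $\Lambda$. Given $t\gg0$, let $e^+$ be the smallest $e$ allowed in Proposition \ref{sandwich}(1), and let $e^-$ be the largest $e$ allowed in (2). Then
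\[
\Phi^{e^+}\Lambda\ \subset\ \Lambda_t\ \subset\ p^{-2b}\,\Phi^{e^-}\Lambda,
\]
and both $e^+$ and $e^-$ equal $\log_pt+O(\log\log t)$. The exponents of the elementary divisors are monotone under inclusion of lattices. Those of $\Phi^e\Lambda$, divided by $e$, converge to the slopes of $\Phi$ \cite[\S1.4]{Katz}. With Lemma \ref{crys}, this gives the limit formula.

For the last assertion, put $S=W[x_0,\dots,x_r]$. Graded local duality over $W$ identifies $\Ext^{r-i}_S(S/I^t,S)_{-r-1}$, modulo torsion, with the dual lattice $\Lambda_t^\vee$. So the module in question is $\bigcup_t\Lambda_t^\vee$. A torsion-free module of rank $\mu$ over the complete discrete valuation ring $W$ has the form $W^{u'}\oplus W[1/p]^{\mu-u'}$, where $u'$ is the rank of its $W$-dual. Here that dual is $\bigcap_t\Lambda_t$. By the inclusions above, it has the same rank as $\bigcap_e\Phi^e\Lambda$, which is $u$.
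\end{proof}

\begin{Rmk}
For the Segre embedding of $\PP^1\times\PP^2$ and $i=2$, the only slope is $1$. This accounts for the divisibility of the determinantal example in the introduction. For the product of an elliptic curve with $\PP^1$ and $i=1$, the pair $(a_1(t),a_2(t))/\log_pt$ tends to $(0,1)$ if the reduction is ordinary, and to $(\frac12,\frac12)$ if it is supersingular.
\end{Rmk}

\end{document}
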